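\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Nr}{\mathscr{N}}
\newcommand{\Dr}{\mathscr{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\vi}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{assum}[thm]{Assumption}
\newenvironment{proof*}{\noindent{\bf Proof.}}{\qed\medskip}
\newenvironment{vproof}[1]{\noindent{\bf Proof #1}}{\qed\medskip}

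\title{\sc Finite time extinction in every dimension for damped Schr\"odinger
equations on tori and boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Solutions of the Schr\"odinger equation with the damping term $a|u|^{-(1-m)}u,$
$0\le m<1,$ are known to vanish after a finite time in dimension $N=1$ for
$H^1$ data, and in dimension $N\le3$ for $H^2$ data. On flat tori and on boxes
with the Dirichlet condition, we remove the restriction on $N$ and lower the
regularity to $H^s,$ for any $s>0.$ Singular potentials are allowed, and so are
bounded sources which never switch off in the saturated case $m=0.$ The
extinction time is bounded by the optimal powers of the mass, up to an
arbitrarily small loss. These results come from a new linear inequality: the
periodic Strichartz estimate of Bourgain and Demeter holds for a wave $u$ driven
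by a force $F$ as soon as the product $\|u\|_{L^p}\|F\|_{L^{p'}}$ is controlled
for some $1\le p<2,$ however large $F$ may be. Its proof combines a construction
of bounded test functions with a weighted extension estimate and the Nikodym
maximal theorem.
\end{abstract}

{\let\thefootnote\relax\footnotetext{2020 Mathematics Subject Classification:
35Q55 (35B40, 35B45, 42B37)}}
{\let\thefootnote\relax\footnotetext{Keywords: Damped Schr\"odinger equation,
Finite time extinction, Strichartz estimates, Flat tori, Nikodym maximal
function}}

\tableofcontents

\section{Introduction}
\label{intro}

We study the damped nonlinear Schr\"odinger equation
\begin{gather}
\label{nls}
\vi\frac{\partial u}{\partial t}+\Delta u+Vu+a|u|^{-(1-m)}u=f(t,x),
\text{ in }(0,\infty)\times\Omega,
\end{gather}
where $0\le m<1,$ $\Im(a)>0,$ $V$ is real, and $\Omega$ is either a flat torus of
dimension $N$ or a box of $\R^N$ with the Dirichlet boundary condition. The
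question is whether $u(t)=0$ for all $t$ larger than some finite $T_\star.$

Finite time extinction for \eqref{nls} was discovered by Carles and
Gallo~\cite{CG} on compact manifolds, for $H^1$ data if $N=1$ and for $H^2$ data
if $N\le3.$ Carles and Ozawa~\cite{CO} added power nonlinearities and harmonic
confinement for $N\le2.$ Bégout and D\'{\i}az treated bounded domains~\cite{BD20},
and Bégout the whole space~\cite{B}. Our starting point is~\cite{BD22}, which
allows general open sets, singular potentials and, if $m=0,$ sources with
$\|f\|_{L^\infty}<\Im(a).$ It was extended to the critical values of $a$
in~\cite{BD23}, and to $m=0$ on unbounded domains in~\cite{BD24}. None of these
works goes beyond the dimensions of~\cite{CG}. For larger $N$ one finds
in~\cite{BD22} an exponential or algebraic decay. Extinction in every dimension
is known once a diffusion term is added~\cite{BD26}.

The restriction on $N$ has a single origin. If $f=0$ then
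\begin{gather}
\label{mass0}
\frac12\frac{\d}{\d t}\|u(t)\|_{L^2}^2+\Im(a)\|u(t)\|_{L^{m+1}}^{m+1}=0,
\end{gather}
and the second term is bounded from below, at each fixed time, by the
Gagliardo-Nirenberg inequality. A bound in $H^s$ then yields extinction only if
$s>N/2.$ Below this threshold, a function of small mass may be large on a small
set, where the damping is weak. One has to show that a solution cannot
\textit{remain} so concentrated.

For free waves, this is what Strichartz estimates say. But \eqref{nls} is far from
the free equation when $u$ is small. Let $p=m+1$ and $F=-a|u|^{-(1-m)}u.$ If
$\|u(0)\|_{L^2}=\eps,$ then \eqref{mass0} bounds the space-time norm
$\|F\|_{L^{p'}}$ only by $C\eps^{2m/(m+1)},$ which is much larger than $\eps.$ The
quantity which has the size $\eps^2$ of the mass is the \textit{product}
$\|u\|_{L^p}\|F\|_{L^{p'}}.$ Our main estimate (Theorem~\ref{thmstr}) says that
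this product is enough to recover the Strichartz estimate. It implies finite time
extinction for every $N,$ every $m\in[0,1)$ and every $s>0$
(Theorems~\ref{thmtorus} and \ref{thmbox}). In particular, on a box, all the
solutions for which \cite[Theorems~3.7 and 3.12]{BD22} give a rate of decay vanish
in finite time. To our knowledge, no extinction theorem for \eqref{nls} has
appeared in the literature for $N\ge4.$

We use three results of harmonic analysis, all stated below: the Strichartz
estimate of Bourgain and Demeter~\cite{BoDe}, a weighted estimate of Carbery,
Iliopoulou and Wang~\cite{CIW}, and the Nikodym maximal theorem. In high
dimension the last one is very recent. It follows from OpenAI's 2026 proof of the
local smoothing conjecture, for which we refer to the preprint~\cite{W}. The
separation of wave packets into two classes in Section~\ref{large} is a standard
device (see, e.g., \cite{GIOW}). The truncation followed by a correction in
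Section~\ref{test} is in the spirit of Bourgain's approach to the interpolation of
Hardy spaces~\cite{Bo}.

The Strichartz estimate is stated in Section~\ref{main} and the extinction
theorems in Section~\ref{finite}. Section~\ref{large} shows that a free wave
generated by a bounded force is rarely large. This is used in Section~\ref{test}
to construct the test functions. The proofs of the theorems occupy
Sections~\ref{proofstr} and \ref{proofext}.

We now fix the notation. Let $\Gamma$ be a lattice of rank $N$ in $\R^N$ and let
$\T=\R^N/\Gamma.$ Functions and sets on a torus are identified with their periodic
lifts. Balls $B(x,r)$ and convolutions are taken in $\R^N,$ in the space variable.
We write $p'$ for the conjugate exponent of $p,$
$\langle u,v\rangle=\int u\overline v,$ and $E_t=\{x;\,(t,x)\in E\}.$ A function
has \textit{frequencies at most} $K$ if its Fourier transform in $x$ vanishes for
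$|\xi|>K.$ We fix $\beta\in C_c^\infty(B(0,2))$ with $0\le\beta\le1$ and $\beta=1$
on $B(0,1),$ and denote by $P_K$ the Fourier multiplier $\beta(\xi/K).$ It is the
convolution with a kernel whose $L^1$ norm does not depend on $K.$ Finally,
$g(u)=|u|^{-(1-m)}u$ where $u\neq0.$ Where $u=0,$ we set $g(u)=0$ if $m>0,$ while
if $m=0,$ $g(u)$ is some measurable function of modulus at most $1,$ as
in~\cite{BD22}. With the convention $0^0=1,$ we always have $|g(u)|\le|u|^m$ and
$g(u)\overline u=|u|^{m+1}.$

\section{Main estimate}
\label{main}

In the whole paper,
\begin{gather*}
q=2+\frac4N.
\end{gather*}
Bourgain and Demeter~\cite[Theorem~2.4 and Remark~2.5]{BoDe} proved that for any
$\eta>0,$ any interval $I$ with $|I|\le1,$ and any $\varphi\in L^2(\T)$ with
frequencies at most $K,$ $K\ge1,$
\begin{gather}
\label{BD}
\|e^{\vi t\Delta}\varphi\|_{L^q(I\times\T)}\le C(N,\Gamma,\eta)K^\eta\|\varphi\|_{L^2(\T)}.
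\end{gather}

\begin{thm}[\textbf{Strichartz estimate with a large force}]
\label{thmstr}
Let $N\ge1,$ $1\le p<2$ and $\eta>0.$ There exists $C=C(N,\Gamma,\eta)$ with the
following property. Let $I$ be a compact interval with $|I|\le1,$ and let
$u\in C(I;L^2(\T)),$ $F\in L^{p'}(I\times\T)$ and $G\in L^{q'}(I\times\T)$ satisfy
\begin{gather}
\label{lin}
\vi u_t+\Delta u=F+G
\end{gather}
in the sense of distributions. Then for any $K\ge1,$
\begin{multline}
\label{str}
\|P_Ku\|_{L^q(I\times\T)}\le CK^\eta\Big(\|u\|_{L^\infty(I;L^2(\T))}\\
+\|u\|_{L^p(I\times\T)}^\frac12\|F\|_{L^{p'}(I\times\T)}^\frac12
+\|G\|_{L^{q'}(I\times\T)}\Big).
\end{multline}
\end{thm}

\begin{rmk}
For $F=0,$ \eqref{str} is a standard consequence of \eqref{BD}. The new point is
the middle term. If $u$ solves \eqref{nls} with $V=f=0,$ then by \eqref{mass0} the
right hand side of \eqref{str} is at most $CK^\eta\|u(0)\|_{L^2(\T)}.$ Thus the
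damped flow obeys the same estimate \eqref{BD} as the free flow, uniformly in the
size of the data.
\end{rmk}

\section{Finite time extinction}
\label{finite}

For $0\le m<1,$ let
\begin{gather*}
\gamma=\frac{4(1-m)}{4+N(1-m)}.
\end{gather*}
The source will satisfy the condition introduced in~\cite{BD22}: for some
$T_0\ge0,$
\begin{gather}
\label{f}
\begin{cases}
\|f\|_{L^\infty((T_0,\infty)\times\Omega)}<\Im(a), & \text{if } m=0,\\
f=0 \text{ a.e.\ in } (T_0,\infty)\times\Omega, & \text{if } 0<m<1.
\end{cases}
\end{gather}
In both cases we set $\omega=\Im(a)-\|f\|_{L^\infty((T_0,\infty)\times\Omega)}>0.$

\subsection*{The periodic problem}

\begin{assum}
\label{asstorus}
$N\ge1,$ $\Omega=\T,$ $0\le m<1,$ $a\in\C$ with $\Im(a)>0,$ $f$ satisfies
\eqref{f}, and $V\in L^\infty\big((T_0,\infty);L^\rho(\T;\R)\big)$ for some
$\rho>\frac{N+2}2.$
\end{assum}

\begin{thm}[\textbf{Finite time extinction on tori}]
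\label{thmtorus}
Under Assumption~$\ref{asstorus},$ let
$u\in C\big([T_0,\infty);L^2(\T)\big)\cap L^\infty_\loc\big([T_0,\infty);H^1(\T)\big)$
solve \eqref{nls} in the sense of distributions for $t>T_0.$ Suppose that
$y_0=\|u(T_0)\|_{L^2(\T)}>0$ and that for some $s\in(0,1],$
\begin{gather*}
M=\sup_{t\ge T_0}\|u(t)\|_{H^s(\T)}<\infty.
\end{gather*}
Then $u(t)=0$ for any $t\ge T_\star,$ where for any $\eta>0,$
\begin{gather}
\label{T*}
T_\star\le T_0+C\Big(\frac{M}{y_0}\Big)^\eta\big(y_0^\gamma+y_0^{1-m}\big).
\end{gather}
The constant $C$ depends only on $N,\Gamma,m,a,\omega,\rho,s,\eta$ and the norm of
$V.$
\end{thm}

The $H^1$ regularity is only qualitative, and it is removed by approximation in
Theorem~\ref{thmbox}. We first give two consequences in the setting of Carles and
Gallo. They proved in~\cite{CG} that on a compact manifold $X$ without boundary,
for $V=f=0,$ $a\in\vi(0,\infty)$ and $u(0)\in H^1(X),$ equation \eqref{nls} has a
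unique solution in $C\big([0,\infty);L^2(X)\big)\cap L^\infty\big((0,\infty);H^1(X)\big).$

\begin{cor}[\textbf{Flat manifolds}]
\label{corflat}
If $X$ is flat, of any dimension, and $0\le m<1,$ then all these solutions vanish
in finite time.
\end{cor}

They also asked for an analogue, when $N\ge2,$ of their extinction result in the
presence of a power nonlinearity \cite[Corollary~1.8]{CG}. The range below contains
all the powers if $N\le2,$ the cubic equation if $N=3,$ and the $L^2$-critical
power in every dimension.

\begin{cor}[\textbf{Power nonlinearities}]
\label{corpower}
Let $0\le m<1,$ $\Im(a)>0,$ $\mu\in\R,$ and $\sigma>0$ with $(N^2-4)\sigma<2N.$ Any
solution $u\in C\big([0,\infty);L^2(\T)\big)\cap L^\infty\big((0,\infty);H^1(\T)\big)$
of $\vi u_t+\Delta u+\mu|u|^{2\sigma}u+ag(u)=0$ vanishes in finite time.
\end{cor}

\subsection*{The Dirichlet problem}

The conditions on $a$ and $V$ below are those of \cite[Assumption~2.1]{BD22}.

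\begin{assum}
\label{assbox}
$N\ge1,$ $\Omega=(0,\ell_1)\times\dots\times(0,\ell_N)$ is bounded, $0\le m<1,$
$\Im(a)>0$ and $2\sqrt m\,\Im(a)\ge(1-m)|\Re(a)|.$ If $m>0$ then
$2\sqrt m\,\Im(a)\neq(1-m)\Re(a).$ The potential $V$ belongs to
$L^{p_V}(\Omega;\R),$ where $p_V=2$ if $N=1,$ $p_V>2$ if $N=2,$ and $p_V=N$ if
$N\ge3.$ Finally, $f\in L^1_\loc\big([0,\infty);L^2(\Omega)\big).$
\end{assum}

Under this assumption, the following facts are proved in
\cite[Theorems~2.6, 2.7 and 2.10]{BD22}.
\begin{enumerate}
\item[(E1)]
For any $u_0\in L^2(\Omega),$ the Dirichlet problem for \eqref{nls} has a unique
weak solution $u\in C\big([0,\infty);L^2(\Omega)\big)$ with $u(0)=u_0.$ (Weak
solutions are the limits of strong ones.) Two weak solutions with sources $f$ and
$\tilde f$ satisfy
$\|u(t)-\tilde u(t)\|_{L^2}\le\|u(0)-\tilde u(0)\|_{L^2}+\int_0^t\|f-\tilde f\|_{L^2}.$
\item[(E2)]
If $V$ is constant, $u_0\in H^1_0(\Omega)$ and
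$f\in L^1\big((0,\infty);H^1_0(\Omega)\big),$ then $u$ is bounded in
$H^1_0(\Omega)$ and \eqref{nls} holds in
$L^1_\loc\big([0,\infty);H^{-1}(\Omega)\big).$
\item[(E3)]
If $u_0\in H^1_0(\Omega),$ $\Delta u_0\in L^2(\Omega)$ and
$f\in W^{1,1}_\loc\big([0,\infty);L^2(\Omega)\big),$ then
$u\in C\big([0,\infty);H^1_0(\Omega)\big)$ and, for almost every $t,$ \eqref{nls}
holds in $L^2(\Omega)$ and
\begin{gather*}
\|u_t(t)\|_{L^2}\le\|\Delta u_0+Vu_0+ag(u_0)-f(0)\|_{L^2}+\int_0^t\|f_t\|_{L^2}.
\end{gather*}
\end{enumerate}

\begin{thm}[\textbf{Finite time extinction on boxes}]
\label{thmbox}
Suppose that Assumption~$\ref{assbox}$ and \eqref{f} hold, together with one of the
following conditions.
\begin{enumerate}
\item
$u_0\in H^s(\Omega)$ for some $s>0,$
$f\in W^{1,1}_\loc\big([0,\infty);L^2(\Omega)\big)$ and
$f_t\in L^1\big((0,\infty);L^2(\Omega)\big).$
\item
$u_0\in H^1_0(\Omega),$ $V$ is constant and
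$f\in L^1\big((0,\infty);H^1_0(\Omega)\big).$
\end{enumerate}
Then there exists $T_\star<\infty$ such that the weak solution satisfies $u(t)=0$
for any $t\ge T_\star.$
\end{thm}

\begin{rmk}
\label{rmkopt}
Both exponents in \eqref{T*} are optimal. Take $V=f=0$ and $T_0=0.$
\begin{enumerate}
\item
By \eqref{mass0} and Hölder's inequality, $y=\|u\|_{L^2}$ satisfies
$y'\ge-Cy^m.$ So every solution has an extinction time at least $cy_0^{1-m}.$
\item
In a box, let $u_0(x)=\lambda^\frac2{1-m}\varphi\big(\frac{x-x_0}\lambda\big),$
where $x_0\in\Omega,$ $0\neq\varphi\in C_c^\infty(\R^N)$ and $\lambda$ is small.
Then $y_0=c\lambda^{2/\gamma}.$ The function $u_0$ is a stationary solution for
the source $\Delta u_0+ag(u_0),$ where we take $g(u_0)=0$ on $\{u_0=0\}.$ This
source has norm at most $C\lambda^{-2}y_0,$ so
$\|u(t)-u_0\|_{L^2}\le Ct\lambda^{-2}y_0$ by (E1). The extinction time is thus at
least $c\lambda^2=c'y_0^\gamma.$ Moreover,
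$\|u(t)\|_{H^1}\le\|u_0\|_{H^1}\le Cy_0/\lambda$ by \cite[Theorem~2.7]{BD22}. Odd
reflection gives the same example on a torus.
\end{enumerate}
\end{rmk}

\begin{rmk}
The loss $K^\eta$ in \eqref{str} prevents us from reaching $s=0,$ and we do not
decide this case. Nor do we treat curved boundaries or metrics, for which
\eqref{BD} itself may fail, as it does on spheres.
\end{rmk}

\section{On the large values of free waves}
\label{large}

In this section and the next one we work on a dilated torus. For $L\ge1,$ let
$\T_L=\R^N/L\Gamma$ and $Q=(0,1)\times\T_L.$ We assume $K\ge2.$ Constants $C$
depend only on $N$ and $\Gamma,$ and constants $C_\eta$ also on $\eta.$ They never
depend on $K$ or $L.$ We write $\|\cdot\|$ for the norm of $L^2(\T_L)$ or $L^2(Q),$
and set
\begin{gather*}
(S\varphi)(t)=e^{\vi t\Delta}\varphi,\qquad
S^\star F=\int_0^1e^{-\vi t\Delta}F(t)\,\d t.
\end{gather*}
Then $S:L^2(\T_L)\to L^2(Q)$ is an isometry and $S^\star$ is its adjoint. We also
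set
\begin{gather*}
[h](x)=\|h\|_{L^2(B(x,1))},\quad
\|F\|_\ul=\operatorname*{ess\,sup}_{0<t<1}\,\sup_x\,[F(t)](x),\quad
w(x)=(1+|x|)^{-N-1}.
\end{gather*}
Note that $\|P_KF\|_\ul\le C\|F\|_\ul\le C\|F\|_{L^\infty(Q)}.$ If $k\ge0$ is
integrable on $\R^N$ and $h\ge0$ is periodic, then
\begin{gather}
\label{fub}
\int_{\T_L}\int_{\R^N}k(x-y)h(x)\,\d x\,\d y=\int_{\R^N}k\int_{\T_L}h.
\end{gather}

Here are the two remaining results that we take from the literature.

\begin{thm}[{\cite[Theorem~1.2]{CIW}}]
\label{thmCIW}
Let $n\ge2$ and let $\Sigma\subset\R^n$ be a compact, strictly convex piece of
$C^2$ hypersurface with nonvanishing Gaussian curvature and surface measure
$\d\sigma.$ For any $\eta>0,$ $R\ge1,$ $h\in L^2(\Sigma)$ and any measurable
$Z\subset\R^n,$
\begin{gather*}
\int_{Z\cap B(0,R)}|\widehat{h\,\d\sigma}|^2
\le C(\Sigma,\eta)R^\eta\sup_T|Z\cap T|^\frac2{n+1}\int_\Sigma|h|^2\d\sigma,
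\end{gather*}
where $T$ runs over the tubes of length $R$ and radius $R^{1/2}$ whose axis is
parallel to a normal of $\Sigma.$
\end{thm}

\begin{thm}[\textbf{Nikodym maximal theorem}]
\label{thmNik}
Let $n\ge2$ and $0<\delta<1.$ Let $M_\delta h(X)$ be the supremum of the means of
$|h|$ over the tubes of length $1$ and radius $\delta$ which contain $X\in\R^n.$
Then $\|M_\delta h\|_{L^n(\R^n)}\le C(n,\eta)\delta^{-\eta}\|h\|_{L^n(\R^n)},$ for
any $\eta>0.$
\end{thm}

Theorem~\ref{thmNik} follows from the local smoothing theorem
\cite[Theorem~1.1]{W} by classical implications. Local smoothing implies the
Bochner-Riesz conjecture~\cite{BHS}, which implies the restriction
conjecture~\cite{T}. The latter implies the Kakeya maximal conjecture, which is
equivalent to the Nikodym maximal conjecture (\cite{T}, \cite[Chapter~22]{M}).

We begin by transferring these two theorems to $\T_L.$

\begin{lem}
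\label{lemthin}
Let $Z\subset Q$ be measurable, with $|Z_t\cap B(x,1)|\le\lambda$ for all $t$ and
$x.$ If $\varphi$ has frequencies at most $2K$ then
$\|S\varphi\|_{L^2(Z)}\le C_\eta K^\eta\lambda^\frac1{N+2}\|\varphi\|.$
\end{lem}

\begin{proof*}
Let $\kappa=4K,$ $y\in\R^N$ and $Z^y=\{(t,x)\in Z;\,|x-y|<\kappa\},$ a subset of
$(0,1)\times\R^N.$ We claim that for any $h\in L^2(\R^N)$ with frequencies at most
$\kappa,$
\begin{gather}
\label{thin1}
\|e^{\vi t\Delta}h\|_{L^2(Z^y)}\le C_\eta K^\eta\lambda^\frac1{N+2}\|h\|_{L^2(\R^N)}.
\end{gather}
Use the variables $(t',x')=(\kappa^2t,\kappa(x-y)).$ The wave becomes the Fourier
transform of a density on $\Sigma=\{(-|\xi|^2,\xi);\,|\xi|\le1\},$ whose squared
$L^2$ norm is at most $C\kappa^N\|h\|_{L^2}^2.$ The set $Z^y$ becomes a set
$Z'\subset B(0,R)\cap\{0<t'<\kappa^2\},$ with $R=2\kappa^2.$ The normals of
$\Sigma$ are parallel to $(1,2\xi),$ so the slices $t'=\text{const}$ of a tube $T$
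have diameter at most $C\kappa.$ Hence $|Z'\cap T|\le C\kappa^{N+2}\lambda.$
Theorem~\ref{thmCIW}, with $n=N+1,$ gives
\begin{gather*}
\kappa^{N+2}\|e^{\vi t\Delta}h\|_{L^2(Z^y)}^2
\le C_\eta R^\eta\kappa^2\lambda^\frac2{N+2}\kappa^N\|h\|_{L^2}^2,
\end{gather*}
which is \eqref{thin1}.

Now let $b$ be a Schwartz function with frequencies at most $1$ and $|b|\ge1$ on
$B(0,1).$ Set $b_y=b((\cdot-y)/\kappa).$ Then $v=b_yS\varphi$ has frequencies at
most $\kappa,$ and solves on $\R^N$
\begin{gather*}
\vi v_t+\Delta v=r_y,\qquad r_y=2\nabla b_y\cdot\nabla S\varphi+(\Delta b_y)S\varphi.
\end{gather*}
By Duhamel's formula and \eqref{thin1},
\begin{gather*}
\|S\varphi\|_{L^2(Z^y)}^2\le C_\eta K^{2\eta}\lambda^\frac2{N+2}
\Big(\|b_y\varphi\|_{L^2(\R^N)}^2+\int_0^1\|r_y(t)\|_{L^2(\R^N)}^2\d t\Big).
\end{gather*}
We integrate over $y\in\T_L$ and use \eqref{fub}. The left hand side gives
$|B(0,\kappa)|\,\|S\varphi\|_{L^2(Z)}^2.$ The parenthesis gives at most
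$C\kappa^N\|\varphi\|^2,$ since $\|\nabla\varphi\|\le\kappa\|\varphi\|.$
\end{proof*}

Let $\Theta=\{\theta\in\Z^N;\,|\theta|\le2K+\sqrt N\}.$ For $h\ge0$ on $Q,$ we
define
\begin{gather*}
\Nr h(t,x)=\max_{\theta\in\Theta}\int_0^1\big(w*h(\tau)\big)\big(x+2(\tau-t)\theta\big)\,\d\tau.
\end{gather*}

\begin{lem}
\label{lemNik}
$\|\Nr h\|_{L^{N+1}(Q)}\le C_\eta K^\eta\|h\|_{L^{N+1}(Q)}.$
\end{lem}

\begin{proof*}
Let $\kappa=2K+\sqrt N$ and let $h_1=w*h,$ extended by $0$ for $\tau\notin(0,1).$
Since $w\le Cw*\mathbf1_{B(0,1)},$ $\Nr h(t,x)$ is at most $C$ times the largest
mean of $h_1$ over the sets
\begin{gather*}
\big\{(\tau,z);\;0<\tau<1,\;|z-x-2(\tau-t)\theta|<1\big\},\qquad\theta\in\Theta.
\end{gather*}
The map $(\tau,z)\mapsto(\tau/3,z/3\kappa)$ sends such a set into a tube of length
$1$ and radius $1/3\kappa,$ of comparable measure, which contains the image of
$(t,x).$ If $|x-y|<\kappa,$ only the points with $|z-y|<4\kappa$ are involved. So
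Theorem~\ref{thmNik} gives
\begin{gather*}
\int_0^1\!\!\int_{B(y,\kappa)}(\Nr h)^{N+1}
\le C_\eta K^\eta\int_0^1\!\!\int_{B(y,4\kappa)}h_1^{N+1}.
\end{gather*}
It remains to integrate over $y\in\T_L$ and to use \eqref{fub} and Young's
inequality.
\end{proof*}

Next we introduce wave packets. Fix a real $\phi\in C_c^\infty((-1,1)^N)$ with
$\sum_{\theta\in\Z^N}\phi(\xi-\theta)^2=1,$ and let $\Phi_\theta$ be the Fourier
multiplier $\phi(\xi-\theta).$ Thus
$\langle h_1,h_2\rangle=\sum_\theta\langle\Phi_\theta h_1,\Phi_\theta h_2\rangle.$
For $F\in L^2(Q),$ set
$F_\theta(t,x)=\big(\Phi_\theta e^{-\vi t\Delta}F(t)\big)(x-2t\theta),$ so that
\begin{gather}
\label{ray}
(\Phi_\theta S^\star F)(y)=\int_0^1F_\theta(t,y+2t\theta)\,\d t.
\end{gather}

\begin{lem}
\label{lemBessel}
$\sum_\theta|F_\theta(t,x)|^2\le C\big((w*[F(t)])(x)\big)^2,$ for almost every $t$
and all $x.$
\end{lem}

\begin{proof*}
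Let $k_t$ be the inverse Fourier transform of $e^{\vi t|\xi|^2}\phi(\xi).$ Then
$|k_t|\le Cw$ for $0\le t\le1,$ and the kernel of $\Phi_\theta e^{-\vi t\Delta}$ is
$e^{\vi t|\theta|^2+\vi\theta\cdot x}k_t(x+2t\theta).$ Therefore,
\begin{align*}
|F_\theta(t,x)|
&=\Big|\int_{\R^N}e^{-\vi\theta\cdot y}k_t(x-y)F(t,y)\,\d y\Big|\\
&\le C\int_{\R^N}\Big|\int_{B(z,1)}e^{-\vi\theta\cdot y}k_t(x-y)F(t,y)\,\d y\Big|\,\d z.
\end{align*}
By Parseval's identity on a cube of side $2\pi,$ the inner integral has norm at
most $Cw(x-z)[F(t)](z)$ in $\ell^2(\Z^N).$ Minkowski's inequality gives the result.
\end{proof*}

\begin{prop}
\label{proplarge}
Let $\alpha=(N+2)^{-2}.$ Suppose that $\varphi=S^\star F$ has frequencies at most
$2K$ and that $\|F\|_\ul\le1.$ Then for any $H\ge1,$
\begin{gather*}
\|S\varphi\|_{L^2(\{|S\varphi|>H\})}\le C_\eta K^\eta H^{-\alpha}\|\varphi\|.
\end{gather*}
\end{prop}

\begin{proof*}
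Let $E=\{|S\varphi|>H\}\subset Q,$ so that $|E|\le H^{-2}\|\varphi\|^2.$ Let
$\lambda=H^{-\frac1{N+2}},$ and
\begin{gather*}
E'=\{(t,x)\in E;\;|E_t\cap B(x,2)|>\lambda\},\qquad G=\mathbf1_{E'}S\varphi,\\
Y=\{(t,x)\in Q;\;|E_t\cap B(x,3)|>\lambda\},\qquad W(t)=w*\mathbf1_{Y_t},\\
A_\theta=\Big\{y\in\T_L;\;\int_0^1W(t,y+2t\theta)\,\d t>\lambda\Big\},\qquad\theta\in\Theta.
\end{gather*}
By \eqref{fub}, $|Y|\le C|E|/\lambda.$ The proof has four steps.

\noindent
\textbf{Step 1:}
$\|S\varphi\|_{L^2(E\setminus E')}\le C_\eta K^\eta H^{-\alpha}\|\varphi\|.$\\
If $B(x,1)$ contains a point $y$ of $(E\setminus E')_t,$ then $B(x,1)\subset B(y,2)$
and so $|E_t\cap B(x,1)|\le\lambda.$ Thus Lemma~\ref{lemthin} applies to
$Z=E\setminus E'.$

\noindent
\textbf{Step 2:}
$\sum_{\theta\in\Theta}\int_{A_\theta}|\Phi_\theta\varphi|^2
\le C_\eta K^\eta H^{-1}\|\varphi\|^2.$\\
Let $Y^*=\{\Nr\mathbf1_Y>\lambda\}.$ If $y\in A_\theta,$ then
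$(t,y+2t\theta)\in Y^*$ for \textit{every} $t\in(0,1).$ By \eqref{ray}, the
Cauchy-Schwarz inequality and Lemma~\ref{lemBessel},
\begin{gather*}
\sum_{\theta\in\Theta}\int_{A_\theta}|\Phi_\theta\varphi|^2
\le\iint_{Y^*}\sum_\theta|F_\theta|^2\le C|Y^*|.
\end{gather*}
By Lemma~\ref{lemNik},
$|Y^*|\le C_\eta K^\eta\lambda^{-N-1}|Y|\le C_\eta K^\eta\lambda^{-N-2}H^{-2}\|\varphi\|^2,$
and $\lambda^{-N-2}=H.$

\noindent
\textbf{Step 3:}
$\sum_{\theta\in\Theta}\int_{\T_L\setminus A_\theta}|\Phi_\theta S^\star G|^2\le C\lambda\|G\|^2.$\\
If $B(x,1)$ contains a point $y$ of $E'_t,$ then $B(y,2)\subset B(x,3)$ and so
$x\in Y_t.$ Hence $[G(t)]$ vanishes outside $Y_t.$ Lemma~\ref{lemBessel} and the
Cauchy-Schwarz inequality then give
\begin{gather}
\label{large1}
\sum_\theta|G_\theta(t,x)|^2\le CW(t,x)\big(w*[G(t)]^2\big)(x).
\end{gather}
For $y\notin A_\theta,$ \eqref{ray} and the Cauchy-Schwarz inequality give
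\begin{gather*}
|(\Phi_\theta S^\star G)(y)|^2\le\lambda\int_0^1\frac{|G_\theta|^2}{W}(t,y+2t\theta)\,\d t,
\end{gather*}
where the quotient is $0$ when $W=0.$ We integrate in $y,$ sum in $\theta,$ and use
\eqref{large1} and \eqref{fub}.

\noindent
\textbf{Step 4:} Conclusion.\\
Since $\Phi_\theta\varphi=0$ for $\theta\notin\Theta,$
\begin{gather*}
\|G\|^2=\langle\varphi,S^\star G\rangle
=\sum_{\theta\in\Theta}\langle\Phi_\theta\varphi,\Phi_\theta S^\star G\rangle.
\end{gather*}
We split each integral between $A_\theta$ and its complement. By Steps~2 and 3,
\begin{gather*}
\|G\|^2\le\big(C_\eta K^\eta H^{-\frac12}+C\lambda^\frac12\big)\|\varphi\|\,\|G\|.
\end{gather*}
Both $H^{-1/2}$ and $\lambda^{1/2}$ are at most $H^{-\alpha}.$ Together with Step~1,
this proves the proposition.
\end{proof*}

\section{Some bounded test functions}
\label{test}

By Proposition~\ref{proplarge}, $S\varphi$ is close to a bounded function. We need
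in addition that the error be orthogonal to the free waves. To achieve this, we
truncate in such a way that the projection of the error on the free waves again
satisfies the hypothesis of Proposition~\ref{proplarge}, and we iterate.

\begin{lem}
\label{lemloc}
Let $\chi\in C^\infty(\T_L),$ $|\tau|\le1$ and
$T=e^{\vi\tau\Delta}\chi e^{-\vi\tau\Delta}.$ For any $h\in L^2(\T_L),$
\begin{gather*}
\sup_x\,[Th](x)\le C\|\chi\|_{W^{N,\infty}}\sup_x\,[h](x).
\end{gather*}
\end{lem}

\begin{proof*}
Suppose first that $\chi=\sum_{|\zeta|\le r}c_\zeta e^{\vi\zeta\cdot x},$ with
$r\ge1.$ Then
\begin{gather*}
Th(x)=\sum_\zeta c_\zeta e^{\vi\zeta\cdot x-\vi\tau|\zeta|^2}h(x-2\tau\zeta).
\end{gather*}
The same formula gives $e^{\vi\tau\Delta}\chi e^{-\vi\tau\Delta}$ on $L^2(\R^N),$
where this operator has norm $\|\chi\|_{L^\infty}.$ It also shows that on $B(x,1),$
$Th$ depends only on the restriction of $h$ to $B(x,3r).$ Hence
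\begin{gather*}
[Th](x)\le\|\chi\|_{L^\infty}\|h\|_{L^2(B(x,3r))}\le Cr^\frac N2\|\chi\|_{L^\infty}\sup\,[h].
\end{gather*}
In general, write $\chi=P_1\chi+\sum_{j\ge0}(P_{2^{j+1}}-P_{2^j})\chi.$ The term of
index $j$ has frequencies at most $2^{j+2}$ and is bounded by
$C2^{-jN}\|\chi\|_{W^{N,\infty}},$ so the estimates can be summed.
\end{proof*}

\begin{lem}
\label{lemstep}
Let $A=(1+\alpha)/\alpha^2.$ Suppose that $\varphi=S^\star F$ has frequencies at most
$2K,$ with $\|F\|_\ul<\infty.$ Let $0<\delta<1$ and let $\psi=\psi(t)$ be measurable,
with $|\psi|\le1.$ Then for any $\eta>0,$ we can write $\psi S\varphi=z+e,$ where
\begin{gather*}
\|z\|_{L^\infty(Q)}\le C_\eta K^\eta\delta^{-A}\|F\|_\ul,\qquad\|e\|\le\delta\|\varphi\|,
\end{gather*}
and $S^\star e=S^\star\widetilde F$ for some $\widetilde F$ with
$\|\widetilde F\|_\ul\le C\|F\|_\ul.$
\end{lem}

\begin{proof*}
We may suppose that $\|F\|_\ul=1.$ Let $H_0\ge1,$ to be chosen below, and
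$H_1=H_0^{1+1/\alpha}.$ Fix $\varrho\in C_c^\infty(B(0,1)),$ nonnegative and of
integral $1.$ Set $v=S\varphi,$ $b=v\mathbf1_{\{|v|>H_1\}},$
\begin{gather*}
Y=\{(t,x)\in Q;\;\|b(t)\|_{L^2(B(x,3))}>1\},\qquad\chi(t)=\varrho*\mathbf1_{Y_t},\\
z=\psi(1-\chi)(v-b),\qquad e=\psi\chi v+\psi(1-\chi)b.
\end{gather*}
Then $\psi v=z+e,$ $0\le\chi\le1,$ $\|\chi(t)\|_{W^{N,\infty}}\le C$ and $|z|\le H_1.$

By \eqref{fub}, $\|\chi\|^2\le|Y|\le C\|b\|^2.$ We apply
Proposition~\ref{proplarge} at the heights $H_0$ and $H_1,$ with $\eta/A$ in place
of $\eta.$ Since $H_0H_1^{-\alpha}=H_0^{-\alpha},$ we get
\begin{gather*}
\|e\|\le\|v\|_{L^2(\{|v|>H_0\})}+H_0\|\chi\|+\|b\|
\le C_\eta K^{\eta/A}H_0^{-\alpha}\|\varphi\|,
\end{gather*}
with $C_\eta\ge1.$ We choose $H_0^\alpha=C_\eta K^{\eta/A}/\delta.$ Then
$\|e\|\le\delta\|\varphi\|$ and $H_1=C_\eta^AK^\eta\delta^{-A}.$

If $[b(t)](x)>1,$ then $B(x,2)\subset Y_t$ and so $\chi(t)=1$ on $B(x,1).$ It
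follows that $\|(1-\chi)b\|_\ul\le1.$ Next, substituting $v=SS^\star F$ and using
Fubini's theorem, we find that $S^\star(\psi\chi v)=S^\star F^\sharp,$ where
\begin{gather*}
F^\sharp(\tau)=\int_0^1\psi(t)\,e^{\vi(\tau-t)\Delta}\chi(t)e^{-\vi(\tau-t)\Delta}F(\tau)\,\d t.
\end{gather*}
By Lemma~\ref{lemloc}, $\|F^\sharp\|_\ul\le C.$ We take
$\widetilde F=F^\sharp+\psi(1-\chi)b.$
\end{proof*}

\begin{prop}
\label{proptest}
Let $\eta>0,$ $\nu=\eta/2A$ and $L\le K.$ Let $F\in L^\infty(Q),$
$\varphi=P_KS^\star F,$ and let $\psi$ be as in Lemma~$\ref{lemstep}.$ There exists
$z\in L^\infty(Q)$ such that
\begin{gather}
\label{z1}
\|z\|_{L^\infty(Q)}\le C_\eta K^\eta\|F\|_{L^\infty(Q)},\\
\label{z2}
\|z-\psi S\varphi\|\le K^{-\nu}\|\varphi\|,\\
\label{z3}
\langle z-\psi S\varphi,Sh\rangle=0,\text{ for any $h$ with frequencies at most $K.$}
\end{gather}
\end{prop}

\begin{proof*}
We may suppose that $\|F\|_{L^\infty(Q)}=1.$ Let $\delta=K^{-\nu}/2$ and let $n$ be
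the least integer such that $n\nu\ge N.$ It depends only on $N$ and $\eta.$ Set
$\varphi_0=\varphi=S^\star(P_KF),$ $\psi_0=\psi,$ and $\psi_j=1$ for $j\ge1.$ Using
Lemma~\ref{lemstep} with $\eta/2,$ we define for $0\le j<n,$
\begin{gather*}
\psi_jS\varphi_j=z_j+e_j,\qquad\varphi_{j+1}=P_KS^\star e_j.
\end{gather*}
This is legitimate: $P_K$ commutes with $S^\star$ so, by induction, $\varphi_j$ has
frequencies at most $2K$ and $\varphi_j=S^\star F^j$ with $\|F^j\|_\ul\le C^{j+1}.$
Moreover,
\begin{gather*}
\|z_j\|_{L^\infty(Q)}\le C_\eta C^{j+1}K^\eta,\qquad
\|\varphi_{j+1}\|\le\|e_j\|\le\delta^{j+1}\|\varphi\|.
\end{gather*}
Let $z=z_0+\dots+z_{n-1}+S\varphi_n.$ The function $\varphi_n$ has at most
$C(KL)^N\le CK^{2N}$ nonzero Fourier coefficients, and
$\|\varphi\|\le|\T_L|^{1/2}.$ By the Cauchy-Schwarz inequality,
\begin{gather*}
\|S\varphi_n\|_{L^\infty(Q)}\le CK^N|\T_L|^{-\frac12}\|\varphi_n\|\le CK^N\delta^n\le C.
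\end{gather*}
This proves \eqref{z1}. By construction,
\begin{gather*}
z-\psi S\varphi=\sum_{j=0}^{n-1}\big(SP_KS^\star e_j-e_j\big).
\end{gather*}
Since $0\le SP_KS^\star\le\mathrm{Id},$ the norm of this sum is at most
$\sum_j\|e_j\|\le2\delta\|\varphi\|,$ which is \eqref{z2}. Finally, if $P_Kh=h$ then
$SP_KS^\star Sh=Sh,$ so each term of the sum is orthogonal to $Sh.$
\end{proof*}

\section{Proof of the Strichartz estimate}
\label{proofstr}

The operator $P_K$ commutes with \eqref{lin} and is uniformly bounded on all the
Lebesgue spaces. So we may assume that $u,$ $F$ and $G$ have frequencies at most
$K,$ and we have to estimate $\|u\|_{L^q(I\times\T)}.$ Fix $\eta>0$ and let $\nu$ be
given by Proposition~\ref{proptest}. Multiplying $K$ by a constant which depends
only on $N$ and $\eta,$ we may also assume that $K\ge2$ and $36K^{-2\nu}\le1.$

Equation \eqref{lin} is now a finite system of ordinary differential equations. The
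function $v(t)=e^{-\vi t\Delta}u(t)$ is absolutely continuous, and
$\vi v_t=e^{-\vi t\Delta}(F+G).$ For an interval $J\subset I,$ let $\psi_J$ be equal
to $1$ on the left half of $J,$ to $-1$ on its right half, and to $0$ elsewhere. We
set
\begin{gather*}
v_J=\frac1{|J|}\int_Jv\,\d t,\quad h_J=\frac1{|J|}\int_J\psi_Jv\,\d t,\quad
o_J^2=\frac1{|J|}\int_J\|v-v_J\|_{L^2(\T)}^2\d t.
\end{gather*}

\begin{lem}
\label{lemHaar}
For any interval $J\subset I,$
\begin{gather*}
\|h_J\|_{L^2(\T)}^2\le C_\eta K^\eta\Big(\|u\|_{L^p(J\times\T)}\|F\|_{L^{p'}(J\times\T)}
+\|G\|_{L^{q'}(J\times\T)}^2\Big)+9K^{-2\nu}o_J^2.
\end{gather*}
\end{lem}

\begin{proof*}
\textbf{Step 1:} Rescaling.\\
After a time translation, $J=(0,\ell)$ with $\ell\le1.$ Let $\psi=\psi_{(0,1)}$ and
$\Psi(t)=\int_0^t\psi,$ so that $0\le\Psi\le\frac12$ and $\Psi(0)=\Psi(1)=0.$ By the
dual form of \eqref{BD},
\begin{gather}
\label{dG}
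d_G:=\Big\|\int_J\Psi(t/\ell)e^{-\vi t\Delta}G(t)\,\d t\Big\|_{L^2(\T)}
\le C_\eta K^{\eta/2}\|G\|_{L^{q'}(J\times\T)}.
\end{gather}
We replace $u$ by $\ell^{N/4}u(\ell t,\ell^{1/2}x),$ $F$ by
$\ell^{1+N/4}F(\ell t,\ell^{1/2}x),$ and $G$ in the same way as $F.$ The new
functions solve \eqref{lin} on $Q=(0,1)\times\T_L,$ where $L=\ell^{-1/2},$ and have
frequencies at most $K/L.$ The quantities $\|h_J\|_{L^2},$ $o_J,$ $d_G$ and
$\|u\|_{L^p}\|F\|_{L^{p'}}$ are unchanged. In the new variables we write $h$ for
$h_J.$ Then $o_J=\|u-SS^\star u\|,$ $d_G=\|S^\star(\Psi G)\|$ and, integrating by
parts,
\begin{gather}
\label{h}
h=S^\star(\psi u)=\vi S^\star\big(\Psi(F+G)\big).
\end{gather}
In view of \eqref{dG}, we may assume that $\|h\|>4d_G.$ In particular $h\neq0$ and
$F\neq0.$

\noindent
\textbf{Step 2:} Truncation of the force.\\
If $p=1,$ let $B=\|F\|_{L^\infty(Q)}.$ If $p>1,$ define $B$ by
\begin{gather}
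\label{B}
B^{p'-2}\|h\|^2=4\|F\|_{L^{p'}(Q)}^{p'}.
\end{gather}
In both cases, $F^\flat=F\mathbf1_{\{|F|\le B\}}$ satisfies
$\|F-F^\flat\|\le\|h\|/2.$ Let $P=P_K$ if $L\le K,$ and $P=P_1$ if $L>K,$ so that
$Ph=h.$ Let $\varphi=\vi PS^\star(\Psi F^\flat).$ By \eqref{h},
$\|h-\varphi\|\le\frac14\|h\|+d_G\le\frac12\|h\|.$ Hence
\begin{gather}
\label{hphi}
\|\varphi\|\le\frac32\|h\|,\qquad\Re\langle h,\varphi\rangle\ge\frac12\|h\|^2.
\end{gather}

\noindent
\textbf{Step 3:} Conclusion.\\
There exists $z$ with $|z|\le C_\eta K^\eta B$ which satisfies \eqref{z2} and
\eqref{z3}. If $L\le K,$ this is Proposition~\ref{proptest}. If $L>K,$ we take
$z=\psi S\varphi,$ since the kernels of $e^{\vi\tau\Delta}P_1,$ $|\tau|\le1,$ are
bounded in $L^1(\R^N).$ We have $\|z\|\le2\|\varphi\|\le3\|h\|.$ By interpolation
and the choice of $B,$
\begin{gather*}
\|z\|_{L^{p'}(Q)}\le C_\eta K^\eta B^{1-\frac2{p'}}\|h\|^\frac2{p'}
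\le C_\eta K^\eta\|F\|_{L^{p'}(Q)}.
\end{gather*}
The function $S^\star u$ has frequencies at most $K.$ So \eqref{h} and \eqref{z3}
give
\begin{gather*}
\langle h,\varphi\rangle=\langle u,\psi S\varphi\rangle
=\langle u,z\rangle+\langle u-SS^\star u,\psi S\varphi-z\rangle.
\end{gather*}
By \eqref{hphi} and \eqref{z2}, we deduce that
\begin{gather*}
\frac12\|h\|^2\le C_\eta K^\eta\|u\|_{L^p(Q)}\|F\|_{L^{p'}(Q)}+\frac32K^{-\nu}o_J\|h\|.
\end{gather*}
The last term is at most $\frac14\|h\|^2+\frac94K^{-2\nu}o_J^2,$ and the lemma
follows.
\end{proof*}

\begin{vproof}{of Theorem~\ref{thmstr}.}
Let $\Dr_k$ be the partition of $I$ into $2^k$ intervals of equal length, and let
\begin{gather*}
X_k=\sum_{J\in\Dr_k}\|h_J\|_{L^2(\T)}^2,\qquad X=\sup_{k\ge0}X_k.
\end{gather*}
Since $\|h_J\|_{L^2}\le\int_J\|v_t\|_{L^2}\d t,$ $X$ is finite. The Haar expansion of
$v$ in $L^2(I;L^2(\T))$ reads
\begin{gather}
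\label{Haar}
v=v_I+\sum_{k\ge0}\sum_{J\in\Dr_k}\psi_Jh_J.
\end{gather}
By Parseval's identity, $o_J^2=\sum_{J'}\frac{|J'|}{|J|}\|h_{J'}\|_{L^2}^2,$ where $J'$
runs over the dyadic subintervals of $J.$ Hence
$\sum_{J\in\Dr_k}o_J^2=\sum_{j\ge0}2^{-j}X_{k+j}\le2X.$ We sum the estimate of
Lemma~\ref{lemHaar} over $\Dr_k,$ using Hölder's inequality and $q'\le2,$ and take
the supremum in $k.$ The resulting term $18K^{-2\nu}X\le X/2$ is absorbed, and we
obtain
\begin{gather}
\label{X}
X\le C_\eta K^\eta\Big(\|u\|_{L^p(I\times\T)}\|F\|_{L^{p'}(I\times\T)}
+\|G\|_{L^{q'}(I\times\T)}^2\Big).
\end{gather}
For $J\in\Dr_k,$ \eqref{BD} and Bernstein's inequality
$\|h\|_{L^q(\T)}\le CK^{2/q}\|h\|_{L^2(\T)}$ give
\begin{gather*}
\|e^{\vi t\Delta}h_J\|_{L^q(J\times\T)}\le c_k\|h_J\|_{L^2(\T)},\qquad
c_k=\min\big\{C_\eta K^\eta,C(2^{-k}K^2)^\frac1q\big\}.
\end{gather*}
We apply $e^{\vi t\Delta}$ to \eqref{Haar}. As $q\ge2$ and the intervals of $\Dr_k$
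are disjoint,
\begin{gather*}
\|u\|_{L^q(I\times\T)}\le C_\eta K^\eta\|v_I\|_{L^2(\T)}+\sum_{k\ge0}c_kX_k^\frac12
\le C_\eta K^\eta\Big(\|u\|_{L^\infty(I;L^2(\T))}+X^\frac12\log K\Big).
\end{gather*}
Since $\eta$ is arbitrary, \eqref{str} follows from \eqref{X}.
\end{vproof}

\section{Proofs of the finite time extinction theorems}
\label{proofext}

\begin{vproof}{of Theorem~\ref{thmtorus}.}
Constants may now depend on the parameters listed in the theorem. Let $p=m+1$ and
$y(t)=\|u(t)\|_{L^2(\T)}.$ Decreasing $\rho$ if necessary, we assume that
$\rho<N+2.$ Then
\begin{gather*}
\frac1r:=\frac1{q'}-\frac1\rho=\frac\vartheta2+\frac{1-\vartheta}q,
\text{ for some }\vartheta\in(0,1).
\end{gather*}
As $H^1(\T)\subset L^q(\T)\subset L^r(\T),$ $Vu$ is locally bounded in time with
values in $L^{q'}(\T)\subset H^{-1}(\T).$ So $u_t$ is locally bounded with values in
$H^{-1}(\T).$ Pairing \eqref{nls} with $u,$ taking the imaginary part and using
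\eqref{f}, we get
\begin{gather}
\label{mass}
\frac12\frac\d{\d t}y(t)^2+\omega\|u(t)\|_{L^p(\T)}^p\le0,\text{ for almost every }t>T_0.
\end{gather}
Fix $t_0\ge T_0$ such that $\eps=y(t_0)>0,$ and set $\Lambda=M/\eps\ge1$ and
$K=(4\Lambda)^{1/s}.$ For $t\ge t_0$ and $j\ge0,$ we have $y(t)\le\eps$ and
\begin{gather}
\label{tail}
\|u(t)-P_{2^jK}u(t)\|_{L^2(\T)}\le(2^jK)^{-s}M=2^{-js}\frac\eps4.
\end{gather}
For an interval $I\subset[t_0,\infty),$ let $D_I=\iint_{I\times\T}|u|^p.$ By
\eqref{mass}, $D_{[t_0,\infty)}\le\eps^2/2\omega.$

\noindent
\textbf{Step 1:} If $|I|\le1,$ then $\|P_Ku\|_{L^q(I\times\T)}\le C\Lambda^\eta\eps,$
for any $\eta>0.$\\
We use Theorem~\ref{thmstr} with $F=f-ag(u)$ and $G=-Vu.$ By \eqref{f},
$|F|\le2|a||u|^m,$ and so
\begin{gather*}
\|u\|_{L^p(I\times\T)}\|F\|_{L^{p'}(I\times\T)}\le2|a|D_I\le C\eps^2.
\end{gather*}
Let $Z=\eps+\|Vu\|_{L^{q'}(I\times\T)},$ which is finite. For any
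$\eta'\in(0,s\vartheta)$ and $j\ge0,$ \eqref{str} gives
\begin{gather}
\label{ext1}
\|P_{2^jK}u\|_{L^q(I\times\T)}\le C(2^jK)^{\eta'}Z.
\end{gather}
We write $u=P_Ku+\sum_{j\ge0}(P_{2^{j+1}K}-P_{2^jK})u,$ and estimate each term by
interpolation between $L^2$ and $L^q.$ By \eqref{tail} and \eqref{ext1},
\begin{gather*}
\|u\|_{L^r(I\times\T)}\le C\sum_{j\ge0}(2^{-js}\eps)^\vartheta
\big((2^jK)^{\eta'}Z\big)^{1-\vartheta}\le CK^{\eta'}\eps^\vartheta Z^{1-\vartheta}.
\end{gather*}
Hölder's inequality then yields $Z\le CK^{\eta'}\eps^\vartheta Z^{1-\vartheta},$ that
is, $Z\le CK^{\eta'/\vartheta}\eps.$ We insert this in \eqref{ext1} with $j=0,$ and
take $\eta'$ small.

\noindent
\textbf{Step 2:} If $|I|\le1$ and $y\ge\eps/2$ on $I,$ then for any $\eta>0,$
\begin{gather}
\label{ext2}
|I|^{1+\frac{N(1-m)}4}\eps^{m+1}\le C\Lambda^\eta D_I.
\end{gather}
By \eqref{tail}, $\|P_Ku(t)\|_{L^2(\T)}\ge\eps/4$ on $I.$ By Hölder's inequality and
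Step~1,
\begin{gather*}
\Big(\frac{|I|\eps^2}{16}\Big)^{q-p}
\le\Big(\iint_{I\times\T}|P_Ku|^p\Big)^{q-2}\Big(\iint_{I\times\T}|P_Ku|^q\Big)^{2-p}
\le CD_I^{q-2}(\Lambda^\eta\eps)^{q(2-p)}.
\end{gather*}
Since $2(q-p)-q(2-p)=p(q-2)$ and $\frac{q-p}{q-2}=1+\frac{N(1-m)}4,$ this is
\eqref{ext2}, after renaming $\eta.$

\noindent
\textbf{Step 3:} If $y(t_0+T)\ge\eps/2,$ then
$T\le C\Lambda^\eta(\eps^\gamma+\eps^{1-m}).$\\
If $T\le1,$ \eqref{ext2} and $D_I\le\eps^2/2\omega$ give
$T\le C\Lambda^\eta\eps^\gamma.$ If $T>1,$ we sum \eqref{ext2} over
$\lfloor T\rfloor\ge T/2$ consecutive unit intervals, and get
$T\le C\Lambda^\eta\eps^{1-m}.$

\noindent
\textbf{Step 4:} Conclusion.\\
Since $M\ge y_0,$ it is enough to prove \eqref{T*} for $\eta<\gamma.$ The function
$y$ is continuous and nonincreasing. By Step~3, for each $n\ge0$ there is a first
time $t_n\ge T_0$ at which $y(t_n)=2^{-n}y_0,$ and
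\begin{gather*}
t_{n+1}-t_n\le C\Big(\frac{2^nM}{y_0}\Big)^\eta\big((2^{-n}y_0)^\gamma+(2^{-n}y_0)^{1-m}\big).
\end{gather*}
As $\eta<\gamma<1-m,$ the sequence $(t_n)$ has a limit $T_\star$ which satisfies
\eqref{T*}, and $y=0$ on $[T_\star,\infty).$
\end{vproof}

\begin{vproof}{of Corollaries~\ref{corflat} and \ref{corpower}.}
By Bieberbach's theorem, a compact flat manifold has a finite Riemannian covering
by a flat torus. We lift the solution and apply Theorem~\ref{thmtorus} with $s=1.$
For Corollary~\ref{corpower}, we apply the same theorem with $V=\mu|u|^{2\sigma}.$
The condition on $\sigma$ ensures that $H^1(\T)\subset L^{2\sigma\rho}(\T)$ for some
$\rho>\frac{N+2}2,$ so that $V$ is bounded in $L^\rho(\T).$
\end{vproof}

\begin{vproof}{of Theorem~\ref{thmbox}.}
\textbf{Step 1:} Reflection.\\
Let $\Gamma=2\ell_1\Z\times\dots\times2\ell_N\Z.$ We extend $u,$ $g(u)$ and $f$ to
$\T$ as odd functions of each variable, and $V$ as an even one. Odd extension maps
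$H^1_0(\Omega)$ into $H^1(\T),$ and $H^s(\Omega)$ into $H^s(\T)$ if $0<s<\frac12.$ A
solution as in (E2) or (E3) becomes a solution on $\T.$ Indeed, only the part of a
test function which is odd in each variable contributes, and its restriction to
$\Omega$ belongs to $H^1_0(\Omega).$ Since $p_V>\frac{N+2}2$ for every $N,$
Assumption~\ref{asstorus} holds. The second case of the theorem now follows from
(E2) and Theorem~\ref{thmtorus}.

\noindent
\textbf{Step 2:} Approximation in the first case.\\
We may suppose that $s<\frac12.$ In what follows, $C$ depends on the data, but not
on $n,$ $k$ or $t.$ Let $u_0^n$ be the part of the Fourier series of $u_0$ with
$|\xi|\le2^n.$ It is a finite combination of Dirichlet eigenfunctions, and
$\|u_0-u_0^n\|_{L^2}\le C2^{-ns}.$ Let $u^n$ be the solution with data $u_0^n$ and
source $f.$ By (E1),
\begin{gather}
\label{box1}
\|u(t)-u^n(t)\|_{L^2}\le C2^{-ns}.
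\end{gather}
We have $\|u^n(t)\|_{L^2}\le C,$ by (E1) for $t\le T_0$ and by \eqref{mass} for
$t\ge T_0.$ Also $\|f(t)\|_{L^2}\le C,$ and $\|Vh\|_{L^2}\le C\|h\|_{H^1}$ by the
Sobolev embeddings. So (E3) gives $\|u^n_t(t)\|_{L^2}\le C4^n.$ Pairing \eqref{nls}
with $u^n,$ we obtain
\begin{align*}
\|\nabla u^n\|_{L^2}^2
&\le\big(\|u^n_t\|_{L^2}+\|Vu^n\|_{L^2}+|a|\,\|g(u^n)\|_{L^2}+\|f\|_{L^2}\big)\|u^n\|_{L^2}\\
&\le C\big(4^n+\|u^n\|_{H^1}\big),
\end{align*}
and therefore
\begin{gather}
\label{box2}
\|u^n(t)\|_{H^1}\le C2^n.
\end{gather}

\noindent
\textbf{Step 3:} Conclusion.\\
We claim that $\|u^n(t)-P_{4^k}u^n(t)\|_{L^2}\le C2^{-ks},$ for all $n,k\ge0.$ If
$k\ge n,$ this follows from \eqref{box2}. If $k<n,$ we write $u^n=u^k+(u^n-u^k),$
and use \eqref{box2} for the first term and \eqref{box1} for the second. The claim
implies that $u^n(t)$ is bounded in $H^{s/4}(\T),$ uniformly in $n$ and $t.$ By
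Theorem~\ref{thmtorus} with $\eta=\gamma/2$ (or by \eqref{mass}, if $u^n(T_0)=0$),
all the $u^n$ vanish after a time $T_\star$ which does not depend on $n.$ By
\eqref{box1}, so does $u.$
\end{vproof}

\end{document}
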